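\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\ls}{\lesssim}\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Thermal non-equilibrium flows with vorticity]{Global solutions with vorticity and sharp pointwise structures for thermal non-equilibrium flows in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
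\maketitle

\noindent{\bf Abstract.} We study small perturbations of a three-dimensional gas in vibrational non-equilibrium, without assuming irrotationality or symmetry. For any small density, energies and gradient part of the momentum, exactly one solenoidal part produces a small global decaying solution. We prove pointwise estimates for these solutions whose rates, $t^{-2}$ on the sound cone and $t^{-9/2}$ well inside it, are optimal. The previous interior rates were $t^{-5/2}$ to $t^{-3}$, for irrotational solutions only. We also show that such estimates fail for some arbitrarily small irrotational initial data, and we improve the known background stability estimates.

\section{Introduction}
With relaxation time one, a gas in vibrational non-equilibrium obeys
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad (x,t)\in\mathbb R^3\times\mathbb R_+,\\
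&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0,\\
&\partial_t(\rho\mathcal E)+\dv((\rho\mathcal E+p)u)=0,\\
&\partial_t(\rho q)+\dv(\rho qu)=\rho\chi .
\end{aligned}\right.
\end{equation}
Here $\rho,u,p,q$ are the density, velocity, pressure and vibrational energy. We use the state equations of \cite{HL,DY}:
\[
\mathcal E=\frac{\alpha p}{2\rho}+q+\frac{|u|^2}2,\qquad \chi=\frac{\alpha_fp}{2\rho}-q,\qquad \alpha,\alpha_f>0 .
\]
Put $\gamma=1+2/\alpha$, $k=\alpha_f/\alpha$, $\zeta=1+k$ and $p_2=2\rho q/\alpha_f$. An equilibrium $(\bar\rho,\bar u,\bar p)$ has $p_2=\bar p$, and its sound speed is given by $\bar c^2=(\gamma+k)\bar p/(\zeta\bar\rho)$. The system is Galilean invariant, and it is invariant under
\begin{equation}\label{scal}
(\rho,u,p,p_2)(x,t)\mapsto\bigl(a\rho,\ u/c,\ ap/c^2,\ ap_2/c^2\bigr)(cx,t).
\end{equation}
We therefore normalize $\bar\rho=\bar c=1$ and $\bar u=0$. We use the variables
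\begin{gather*}
U=(P,u,Y),\quad P=\ln\frac p{\bar p},\quad Y=\ln\frac{p_2}{\bar p},\quad \theta=P-Y,\quad B=\ln\rho-\frac{P+kY}{\gamma+k},\\
V=(V_1,m,V_3),\quad V_1=\frac{p+\rho|u|^2/\alpha}{\bar p}-1,\quad m=\rho u,\quad V_3=\frac{p_2}{\bar p}-1 .
\end{gather*}
Then $|\theta|\approx|\chi|$, and $B$ is a constant multiple of the entropy perturbation $s-\bar s$. The pair $(V_1,V_3)$ is an affine function of $(\rho\mathcal E,\rho q)$.

Zeng treated the one-dimensional problem in \cite{Z1} and constructed the three-dimensional Green's function in \cite{Z2}. Neither the entropy nor the vorticity is damped, so the condition of \cite{SK} fails, and the theory of \cite{QW} does not apply. Huang and Luo \cite{HL} obtained global existence and $L^2$ decay for irrotational flows. Write $\la a\ra=1+|a|$, let $H$ be the Heaviside function, and set
\[
r=|x|,\qquad \Sigma=1+t+r,\qquad \Lambda=\la t\ra^{1/2}+|r-t| .
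\]
For irrotational solutions with data of size $\epsilon$, Deng and Yang \cite[Theorem 1.1]{DY} obtained
\begin{equation}\label{DY}
|p-\bar p|+|u|+\la t\ra^{1/2}\bigl(|\nabla p|+|\nabla u|+|\chi|\bigr)\le C\epsilon\Bigl\{\Lambda^{-4}+\frac{H(t-r)}{(r+\la t\ra^{1/2})\Lambda^2}\Bigr\}.
\end{equation}
In both works irrotationality is a condition on the solution for all time. It forces $\nabla\rho\times\nabla p\equiv0$ and is not inherited from the data. To our knowledge, the only nontrivial finite-energy flows known to satisfy it are spherically symmetric.

Our first result determines which small data produce small decaying solutions. Let $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=I-\QQ$. Consider data
\[
\cI=(\rho_0-1,V^\flat),\qquad V^\flat=(V_{1,0},m^\flat,V_{3,0}).
\]
A solution \emph{belongs to} $\cI$ if $(\rho,V_1,V_3)(0)=(\rho_0,V_{1,0},V_{3,0})$ and $\QQ m(0)=\QQ m^\flat$. Thus $\PP m(0)$ is left free. Define
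\[
\|U\|_{\cY^j}=\sup_{t\ge0}\bigl\{\|U\|_{L^2}+\la t\ra^{5/4}(\|\nabla U\|_{H^{j-1}}+\|\theta\|_{L^2})\bigr\}.
\]
The norm of $\cY^j_+$ is the same, with $\la t\ra^{3/4}\|U\|_{L^2}$ as its first term.

\begin{Theorem}[\textbf{Global solutions}]\label{T1}
Let $N\ge3$. There are $\delta_0,\epsilon_*,C>0$ such that the following holds if $\epsilon=\|\cI\|_{H^N\cap L^1}\le\epsilon_*$.

\textup{(i)} Exactly one solution $(U,B)\in C([0,\infty);H^N)$ belongs to $\cI$ and satisfies $\|U\|_{\cY^N}\le\delta_0$. For this solution,
\[
\|U\|_{\cY^N_+}+\sup_t\|B\|_{H^N}\le C\epsilon,\qquad \|\PP m(0)\|_{H^N}\le C\epsilon^2 .
\]

\textup{(ii)} Two such solutions satisfy
\[
\|U-U'\|_{\cY_+^{N-1}}+\sup_t\|B-B'\|_{H^{N-1}}\le C\|\cI-\cI'\|_{H^{N-1}\cap L^1}.
\]

\textup{(iii)} If the solution with data $\cI$ and $m(0)=m^\flat$ is irrotational throughout its lifespan, then it is global and equals the solution in \textup{(i)}.
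\end{Theorem}

So the data of small decaying solutions form a graph, which contains the data of all small irrotational solutions. It also contains flows with no symmetry and with nonzero vorticity: take $\cI$ to be a small multiple of any data with $\nabla\rho_0\times\nabla V_{1,0}\not\equiv0$.

Fix any $M\ge10$ and set
\[
\cC=\la t\ra^{-2}\Bigl(\frac{\la t\ra^{1/2}}\Lambda\Bigr)^{M},\qquad
\Psi=\cC+\Sigma^{-1}\Lambda^{-7/2},\qquad
\Psi_i=\la t\ra^{-i/2}\Psi+\Sigma^{-3/2}\Lambda^{-3}.
\]

\begin{Theorem}[\textbf{Pointwise space-time structures}]\label{T2}
Suppose that, for a sufficiently small $\epsilon$,
\begin{equation}\label{H}
\la x\ra^5(|\cI|+|\nabla\cI|)(x)+\la x\ra^{11/4}\|\cI\|_{H^4(\{|y-x|<1\})}\le\epsilon\quad\text{for all }x .
\end{equation}
Then the solution of Theorem~\ref{T1} with $N=4$ has initial velocity $u_0=O(\epsilon\la x\ra^{-11/4})$, and for all $(x,t)$,
\begin{equation}\label{main}
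|p-\bar p|+|u-H(r-t)u_0|\le C\epsilon\Psi,\quad |\chi|\le C\epsilon\Psi_1,\quad |s-\bar s|\le C\epsilon\la x\ra^{-9/2}.
\end{equation}
For $r\le t$ one also has $|\nabla p|+|\nabla u|\le C\epsilon\Psi_1$ and $|\nabla\chi|\le C\epsilon\Psi_2$.
\end{Theorem}

\begin{Remark}
The data in \cite{DY} are $O(\epsilon)$ in $H^8$, and are $O(\epsilon\la x\ra^{-5})$ together with their gradient. By interpolation their local $H^4$ norms are $O(\epsilon\la x\ra^{-20/7})$, so \eqref{H} holds up to a constant. For such data $H(r-t)u_0=O(\epsilon\Psi)$, and this term can be dropped. Since $\Psi+\la t\ra^{1/2}\Psi_1\le C\Lambda^{-4}$, the Heaviside term in \eqref{DY} is not needed. For $r\le t/2$ the bound on $(p-\bar p,u)$ becomes $t^{-9/2}$, where \eqref{DY} gives rates between $t^{-5/2}$ and $t^{-3}$.
\end{Remark}

\begin{Theorem}[\textbf{Sharpness}]\label{T3}
\textup{(i)} There is $c>0$ with the following property. For small $\epsilon$, any $t_0\ge1$ and any $|x_0|\le t_0/2$, some spherically symmetric flow (centred at $x_0$) satisfies \eqref{H} and
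\[
|p(x_0,t_0)-\bar p|\ge c\epsilon t_0^{-9/2}.
\]
There is also a spherically symmetric flow satisfying \eqref{H} with $\|p(t)-\bar p\|_{L^\infty}\ge c\epsilon t^{-2}$ for all large $t$.

\textup{(ii)} Let $(U,B)\in C([0,\infty);H^3)$ be any solution with bounded density. If $m(0)\in L^1$ and $\int m(0)\,dx\ne0$, then $\int_0^\infty\|u\|_{L^2}^2dt=\infty$.
\end{Theorem}

\begin{Remark}
Take $0\ne\phi\in C_c^\infty$, $u_0=\epsilon\nabla\phi$ and $\rho_0=1+\epsilon\partial_1\phi$. Then $\int\rho_0u_0\,dx\neq0$, whereas \eqref{DY} implies $\|u\|_{L^2}^2\le C\la t\ra^{-3/2}$. Hence \eqref{DY} fails for these arbitrarily small irrotational data. A restriction on the data, such as the one in Theorem~\ref{T1}, is therefore unavoidable.
\end{Remark}

Our last result compares two backgrounds. For $\beta=a,b$, take the solution of Theorem~\ref{T2} with data $\cI^\beta$. Carry it by \eqref{scal} and a Galilean transformation to an equilibrium $(\bar\rho_\beta,\bar u_\beta,\bar p_\beta)$ in a fixed compact set. Let $(p^\beta,u^\beta,s^\beta)$ be the resulting perturbation of that equilibrium, and put
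\[
\Delta_0=|\bar\rho_b-\bar\rho_a|+|\bar p_b-\bar p_a|+\|\cI^b-\cI^a\|_{H^3\cap L^1},\qquad \Delta_1=|\bar u_b-\bar u_a| .
\]

\begin{Theorem}[\textbf{Background stability}]\label{T4}
For all $t\ge0$,
\begin{gather*}
\|(p^b-p^a,u^b-u^a)\|_{L^2}\le C\la t\ra^{-1/4}(\Delta_0+\Delta_1),\\
\|s^b-s^a\|_{L^2\cap L^\infty}\le C(\Delta_0+t\Delta_1).
\end{gather*}
\end{Theorem}

By \eqref{H}, $x\cdot\nabla\cI\in H^3\cap L^1$. So under the hypotheses of \cite[Theorem 1.2]{DY}, $\Delta_0$ is bounded by a multiple of the distance between the backgrounds. The rate $t^{-3/20}$ in that theorem thus improves to $t^{-1/4}$, and the logarithm disappears from these entropy norms.

Some questions remain open. We prove no lower bound for the tail of $\Psi$ when $t^{1/2}\ll t-r\ll t$, or outside the cone. We do not refine the bounds of \cite{DY} on second derivatives, on derivatives of the entropy, or on gradients outside the cone. We do not decide whether solutions starting off the graph remain smooth.

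The existence proof is of Lyapunov--Perron type: the acoustic part is solved forward in time, and the vorticity backward from $t=\infty$. We use the vorticity of $e^Bu$, a device taken from M\'etivier and Schochet \cite{MS}. The pointwise analysis follows the Green's function method of \cite{LW,Z2,DY}, and localized energy estimates were used for this model in \cite{Z1,DY}. To reach the sharp tail we combine John's radial formula \cite{J} with two integrations by parts along the scaling field of \cite{K}. Theorem~\ref{T3}(ii) is in the spirit of the moment conditions of \cite{DS}. The only outside result we use is the classical $H^N$ theory of symmetric hyperbolic systems \cite{Ma}: local existence, uniqueness, and continuation while the $H^N$ norm stays small.

Section 2 states the linear estimates and the computational lemmas, which are proved in the three appendices. Sections 3 and 4 prove Theorems~\ref{T1} and \ref{T2}. Section 5 proves Theorems~\ref{T3} and \ref{T4}.

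{\bf Notations.} Implicit constants depend only on $\alpha,\alpha_f,N,M$. We write $[f]_j=\|\nabla f\|_{H^{j-1}}$ and $|f|_j(x)=\|f\|_{H^j(\{|y-x|<1\})}$. The norm of $H^j_\varpi$ is $\sum_{|\beta|\le j}\|\varpi\,\partial^\beta f\|_{L^2}$. In integrals over $(y,\tau)$ we put $z=x-y$ and $\ell=t-\tau$, and a prime on a weight means that it is evaluated at $(y,\tau)$. We fix $L=10M$ and set
\[
\Phi=\cC+\Sigma^{-11/4},\qquad \Xi=\Sigma^{-3/2}\Lambda^{-3},\qquad \Gamma_j=\la t\ra^{-\frac{3+j}2}\bigl(\la t\ra^{1/2}/\Lambda\bigr)^{M'} .
\]
The exponent $M'$ is as large as we please, and may decrease from line to line.

\section{Preliminaries: Green's Function and Energy Estimates}

\subsection{Two Forms of the System}
Let $D_t=\partial_t+u\cdot\nabla$. System \eqref{sys} gives $D_tp+\gamma p\dv u=-k(p-p_2)$ and $D_tp_2+p_2\dv u=p-p_2$. Hence
\begin{equation}\label{U}
\begin{gathered}
D_tP+\gamma\dv u+k\theta=n_1(\theta),\qquad D_tu+T\nabla P=0,\\
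D_tY+\dv u-\theta=n_3(\theta),\qquad D_tB=-g(\theta).
\end{gathered}
\end{equation}
Here $n_1=k(e^{-\theta}-1+\theta)$, $n_3=e^\theta-1-\theta$ and $g=\frac{2k}{\gamma+k}(\cosh\theta-1)$ are $O(\theta^2)$. Also $T=p/\rho=e^{-B}h$, where $h=\bar p\exp(P-\frac{P+kY}{\gamma+k})$. The field $Z=e^Bu$ solves
\begin{equation}\label{Z}
D_tZ+h\nabla P=-g(\theta)Z .
\end{equation}
The point of \eqref{Z} is that $h$ does not depend on the undamped quantity $B$.

The conservative form is
\begin{equation}\label{V}
\partial_tV+\mathcal AV=(\dv F_1,\dv F_2,\dv F_3)+F_0\mathbf e,\qquad \mathbf e=(k,0,-1),
\end{equation}
where $\mathcal AV=(\gamma\dv m+k(V_1-V_3),\ \bar p\nabla V_1,\ \dv m-V_1+V_3)$ and
\begin{gather*}
F_0=\rho|u|^2/(\alpha\bar p),\qquad F_1=\bigl(\gamma\rho-1-V_1-(\gamma-1)p/\bar p\bigr)u,\\
F_2=\bar pF_0I-m\otimes u,\qquad F_3=(\rho-1-V_3)u .
\end{gather*}
For a fixed quadratic map $\mathsf q$, the collection $F=(F_0,\dots,F_3)$ satisfies
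\begin{equation}\label{F}
F=\mathsf q(V)+O(|V|^3+|B||V|),\qquad F_0,F_2=O(|V|^2).
\end{equation}

\subsection{Green's Function}
Let $\cG(t)=e^{-t\mathcal A}\operatorname{diag}(1,\QQ,1)$. Let $\mathcal W$ be the class of smooth $\kappa(\sigma,t)$, supported in $t\ge1$, such that
\[
|\partial_\sigma^a\partial_t^b\kappa|\le C_{a,b,n}\,t^{-\frac{1+a}2-b}(1+|\sigma|/\sqrt t)^{-n}\quad\text{for all }a,b,n .
\]
Let $\cK_j$ consist of the finite sums of terms
\begin{equation}\label{K}
t^{-1-n}\,b(x/t)\,(\partial_\sigma^l\kappa)(r-t,t),\qquad l+n\ge j,
\end{equation}
with integers $l,n\ge0$, $\kappa\in\mathcal W$ and $b\in C_c^\infty(\{\frac12<|x|<2\})$. The term \eqref{K} is $O(\Gamma_{l+2n})$. The class $\mathcal W$ is preserved by $\partial_\sigma$, $\sigma\partial_\sigma$ and $t\partial_t$. Therefore, with $S=t\partial_t+x\cdot\nabla$,
\begin{equation}\label{Kp}
|K|\ls\Gamma_j\ \ (K\in\cK_j),\qquad \partial_{x,t}\cK_j\subset\cK_{j+1},\qquad S\cK_j\subset\cK_j .
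\end{equation}
Fix a smooth $\iota_0$ equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. Put $\iota(x,t)=\iota_0((r-\la t\ra)/\la t\ra^{1/2})$ and $\mathsf R=-\nabla\nabla^t(4\pi r)^{-1}$.

\begin{Lemma}\label{LG}
\textup{(a)} Write $\cG(t)f=(P,v,Y)$, and let $A=\|f\|_{H^1}+\|\hat f\|_{L^\infty}$. Then
\[
\la t\ra^{3/4}\|\cG(t)f\|_{L^2}+\la t\ra^{5/4}\bigl(\|\nabla\cG(t)f\|_{L^2}+\|P-Y\|_{L^2}\bigr)\ls A.
\]

\textup{(b)} For every multi-index $\beta$,
\[
\partial^\beta\cG(t)f=K(t)*f+\operatorname{diag}(0,\iota\,\partial^\beta\mathsf R,0)*f+\mathcal H(t)f,\qquad K\in\cK_{1+|\beta|},
\]
where, for all $j$ and $n$,
\[
|\mathcal H(t)f|_j(x)\le C_{j,n}\sup_y\la|x-y|+t\ra^{-n}|f|_{j+|\beta|}(y).
\]
Multiplying $\cG$ on the left by $(1,0,-1)$, or on the right by $\mathbf e$, raises the index of $\cK$ by one. Doing both raises it by two.
\end{Lemma}

\subsection{Energy Estimates}
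Let $\tilde D_t=\partial_t+\tilde u\cdot\nabla$, and consider the linear system
\begin{equation}\label{L}
\tilde D_tP+\gamma\dv u+k\theta=f_1,\quad \tilde D_tu+T\nabla P=f_2,\quad \tilde D_tY+\dv u-\theta=f_3 .
\end{equation}

\begin{Lemma}\label{LE}
Let $N\ge3$ and $2\le j\le N$. There are $\delta_1,c_0>0$ with the following property. Suppose
\[
\|\tilde u\|_{H^N}+\|T-\bar p\|_{H^N}+\|\partial_tT\|_{L^\infty}\le\delta_1,
\]
and let $\varpi(x)>0$ be bounded with $|\nabla\varpi|\le\delta_1\varpi$. Then every $H^j$ solution of \eqref{L} satisfies, uniformly in $\varpi$,
\begin{multline*}
\|\nabla U(t)\|_{H^{j-1}_\varpi}^2\ls e^{-c_0t}\|\nabla U(0)\|_{H^{j-1}_\varpi}^2\\
+\int_0^te^{-c_0(t-\tau)}\Bigl(\|\nabla U\|_{L^2_\varpi}^2+\|\curl u\|_{H^{j-1}_\varpi}^2+\|\nabla f\|_{H^{j-1}_\varpi}^2\Bigr)d\tau .
\end{multline*}
\end{Lemma}

\subsection{Computational Lemmas for Wave Interactions}
We have $\Sigma^{1/2}\ls\Lambda\ls\Sigma$ and $\cC\le\Lambda^{-4}$. Moreover $\cC\ls\Sigma^{-7}$ wherever $\Lambda\approx\Sigma$. It follows that
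\begin{equation}\label{w1}
\Lambda\Phi^2+\Sigma^{-9/2}\ls\Xi\ls\Psi\ls\Phi\ls\Sigma^{-2},\qquad \Xi\ls\Sigma^{-3}.
\end{equation}
Let $R\ge1$, and restrict all integrals and norms in the next display to $\{\Sigma'\ge R\}$. The function $\cC$ is a shell of height $\tau^{-2}$ and width $\tau^{1/2}$, so
\begin{equation}\label{w2}
\begin{gathered}
\sup_y\int\la\tau\ra^{-5/4}\Phi'd\tau\ls R^{-11/4},\qquad \sup_y\int\Phi'^2d\tau\ls R^{-7/2},\\
\|\Phi(\tau)\|_{L^2}\ls(R+\tau)^{-3/4},\qquad \iint\Phi'^2dyd\tau\ls R^{-1/2}.
\end{gathered}
\end{equation}

Given $(x,t)$, let $\ell_0=\min\{\Lambda/8,t/2\}$. We call $\tau\in[0,t]$
\begin{itemize}
\item \emph{early} if $\tau\le3t/4$,
\item \emph{middle} if $\Lambda/16\le\ell\le t/4$,
\item \emph{near} if $\ell\le\ell_0$.
\end{itemize}
The early and middle times together make up $\{\ell\ge\ell_0/2\}$. At near times there are two cases. If $|z|\le\Lambda/4$, then $\la\tau\ra,\Sigma',\Lambda'$ are comparable to $\la t\ra,\Sigma,\Lambda$. If $|z|\ge\Lambda/4$, then $\Gamma_j(z,\ell)\ls\Sigma^{-L}\la z\ra^{-L}$.

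We write $f\in\cN_a$ if $f=f(|y|,\tau)\ge0$ and $\int_0^\sigma\varrho f(\varrho,\sigma-\varrho)\,d\varrho\ls\la\sigma\ra^{-a}$ for all $\sigma\ge0$. For example,
\begin{equation}\label{Nex}
\Sigma^{-b}\in\cN_{b-2},\qquad \la t\ra^{-b}\cC\in\cN_{b+1/2}\quad(0\le b\le4).
\end{equation}

\begin{Lemma}\label{LJ}
Let $f\in\cN_a$ with $a>2$. Then
\begin{align}
\iint_{\rm early}\Gamma_j(z,\ell)f&\ls\la t\ra^{1-j/2}\bigl(\la t\ra^{-1/2}\cC+\Sigma^{-2}\Lambda^{1-a}\bigr),\qquad j\ge1,\label{early}\\
\iint_{\rm middle}\Gamma_j(z,\ell)f&\ls\Sigma^{-1-a}\begin{cases}\log(2+\Sigma/\Lambda),&j=2,\\ \Lambda^{1-j/2},&j>2.\end{cases}\label{middle}
\end{align}
The bound \eqref{early}, with $a=4$, also holds for $\Gamma_j(t)*\la\cdot\ra^{-5}$.
\end{Lemma}

\begin{Lemma}\label{LH}
Let $w=w_1+w_2$, where $w_1,w_2\ge0$, $\|w_1(\tau)\|_{L^2}\le\la\tau\ra^{-3/4}$ and $\|w_2(\tau)\|_{L^1}\le1$. Then, for $\mu\ge0$,
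\[
\int_0^t\!\!\int\Gamma_2(z,\ell)\,w\,(\Phi'+\mu)\,dyd\tau\ls\Phi+\mu .
\]
\end{Lemma}

The next lemma handles the nonlocal terms. Put
\[
\cR[f]=\int_0^\infty\!\!\int(1+|z|+\ell_+)^{-4}f\,dyd\tau .
\]
For $|r-t|\ge3\la t\ra^{1/2}$, define a set of points $(y,\tau)$ with $\tau\ge0$ by
\[
\mathcal D=\begin{cases}\{|z|\ge\ell-(t-r)/2\},&r<t,\\ \{\tau\le t,\ |z|\le\ell+(r-t)/2\},&r>t.\end{cases}
\]

\begin{Lemma}\label{LR}
One has $\cR[\la\tau\ra^{-5/4}(\Phi+\mu)]\ls\Sigma^{-11/4}+\mu$ and $\cR[\Phi^2]\ls\Sigma^{-7/2}$. Moreover,
\begin{equation}\label{RD}
\iint_{\mathcal D}\la z\ra^{-4}\Phi'^2dyd\tau+\int_{(y,0)\in\mathcal D}\la z\ra^{-3}\la y\ra^{-5}dy\ls\Xi .
\end{equation}
\end{Lemma}

The last lemma gives the cancellation behind the sharp tail. Fix a smooth $\omega:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

\begin{Lemma}\label{LS}
Let $r\le t-\la t\ra^{1/2}$ and $K\in\cK_{2+i}$, $i\ge0$. Let $F^\circ$ be smooth and supported in $\{\tau\ge1,\ |y|\le2\tau\}$. If $\sum_{a\le2}|S^aF^\circ|\le f\in\cN_{5/2}$, then
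\[
\Bigl|\iint\omega(\ell/\ell_0)K(z,\ell)F^\circ(y,\tau)\,dyd\tau\Bigr|\ls\Psi_i .
\]
\end{Lemma}

\section{Global Solutions with Vorticity: Proof of Theorem~\ref{T1}}

\subsection{Two Linear Problems}
For $2\le j\le N$ we have $\|f\|_{L^\infty}\ls[f]_j$, $[fg]_j\ls[f]_j[g]_j$ and $\|fg\|_{H^j}\ls[f]_j\|g\|_{H^j}$. Let $\mathcal B(f,g)$ be any of
\[
\PP(f\nabla g),\qquad \PP(f\cdot\nabla\QQ g),\qquad \QQ(f\cdot\nabla\PP g).
\]
The curl of the first two expressions, and the divergence of the third, are sums of products of first derivatives. Hence no derivative is lost:
\begin{equation}\label{bil}
\|\mathcal B(f,g)\|_{H^j}\ls\min\{[f]_N[g]_j,\ [f]_j[g]_N\}.
\end{equation}

The first linear problem is posed forward in time, for $U^\parallel=(P,v,Y)$ with $v=\QQ v$:
\begin{equation}\label{ac}
\begin{gathered}
\tilde D_tP+\gamma\dv v+k\theta=f_1,\qquad \tilde D_tY+\dv v-\theta=f_3,\\
\partial_tv+\QQ(\tilde u\cdot\nabla v+T\nabla P)=f_2=\QQ f_2 .
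\end{gathered}
\end{equation}
Put $\|f\|_{j,*}=\|f\|_{H^j}+\|\hat f\|_{L^\infty}$.

\begin{Lemma}\label{Lac}
Let $\tilde u,T$ satisfy the hypothesis of Lemma~\ref{LE} with a sufficiently small $\delta\le\delta_1$ in place of $\delta_1$. For $2\le j\le N$, problem \eqref{ac} has a unique solution, and
\[
\|U^\parallel\|_{\cY^j_+}\ls A:=\|U^\parallel(0)\|_{j,*}+\sup_t\la t\ra^{5/4}\|f\|_{j,*}.
\]
The estimate also holds on every finite time interval.
\end{Lemma}
\begin{proof}
Problem \eqref{ac} is \eqref{L} with $\PP(\tilde u\cdot\nabla\QQ v+(T-\bar p)\nabla P)$ added to $f_2$. By \eqref{bil}, this term has $H^j$ norm $\ls\delta[U^\parallel]_j$. So we have a bounded perturbation of a symmetrizable hyperbolic system, which is uniquely solvable. The constraint is preserved, because $\partial_t\PP v+\PP(\tilde u\cdot\nabla\PP v)=0$.

Let $A'$ be the $\cY^j_+$ norm of $U^\parallel$ on a finite interval. The source in $(\partial_t+\mathcal A)U^\parallel$ has $\|\cdot\|_{1,*}$ norm $\ls(A+\delta A')\la t\ra^{-5/4}$. Lemma~\ref{LG}(a) and Duhamel's formula then bound the $L^2$ norms of $U^\parallel$, $\nabla U^\parallel$ and $\theta$, with their time weights, by $C(A+\delta A')$. Lemma~\ref{LE}, with $\varpi=1$ and $\curl v=0$, does the same for $[U^\parallel]_j$. Thus $A'\ls A+\delta A'$.
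\end{proof}

The second problem is posed backward in time:
\[
\partial_tW+\PP(\tilde u\cdot\nabla W)=f,\qquad W=\PP W,\qquad f=\PP f .
\]
Suppose $\int_0^\infty[\tilde u]_N\,dt\le1$ and $f\in L^1H^j$. Solve with $W(t_1)=0$ and let $t_1\to\infty$. By \eqref{bil} and the transport estimate, there is exactly one solution that tends to zero in $L^2$, and
\begin{equation}\label{back}
\|W(t)\|_{H^j}\ls\int_t^\infty\|f\|_{H^j}d\tau .
\end{equation}

\subsection{The Fixed Point}
Let $\mathcal X_\delta$ be the set of $\tilde U\in C([0,\infty);H^{N-1})$ with $\|\tilde U\|_{\cY^N}\le\delta$ and $\|\partial_t(\tilde P,\tilde Y)\|_{L^\infty_{x,t}}\le\delta$. It is complete for the $\cY^{N-1}$ distance. We take $\epsilon\ll\delta\ll1$. Given $\tilde U\in\mathcal X_\delta$, define initial values by
\begin{gather*}
e^{P(0)}=1+V_{1,0}-\frac{\rho_0|\tilde u(0)|^2}{\alpha\bar p},\qquad e^{Y(0)}=1+V_{3,0},\\
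v(0)=\QQ\bigl(m^\flat-(\rho_0-1)\tilde u(0)\bigr),\qquad B(0)=\ln\rho_0-\frac{P(0)+kY(0)}{\gamma+k}.
\end{gather*}
Their $\|\cdot\|_{N,*}$ norms are $\ls\epsilon+\delta^2$. We construct $U=\mathcal T\tilde U$ in four steps.

\emph{Step 1.} Solve $\tilde D_tB=-g(\tilde\theta)$. Since $[\tilde u]_N$ and $\|\tilde\theta\|_{H^N}$ are $\ls\delta\la t\ra^{-5/4}$, we get $\|B\|_{H^N}\ls\epsilon+\delta^2$. Put $\tilde h=h(\tilde P,\tilde Y)$, $T=e^{-B}\tilde h$ and $\tilde Z=e^B\tilde u$.

\emph{Step 2.} Solve \eqref{ac} with $f=(n_1(\tilde\theta),-\QQ(\tilde u\cdot\nabla\PP\tilde u),n_3(\tilde\theta))$. By \eqref{bil} and Lemma~\ref{Lac}, $\|U^\parallel\|_{\cY^N_+}\ls\epsilon+\delta^2$. The equations give the same bound for $\|\partial_t(P,Y)\|_{L^\infty}$.

\emph{Step 3.} Solve backward
\begin{equation}\label{W}
\partial_tW+\PP(\tilde u\cdot\nabla W)=-\PP\bigl[\tilde u\cdot\nabla\QQ\tilde Z+(\tilde h-\bar p)\nabla\tilde P+g(\tilde\theta)\tilde Z\bigr].
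\end{equation}
By \eqref{bil}, the right side is $O(\delta^2\la t\ra^{-5/2})$ in $H^N$. Hence $\|W\|_{H^N}\ls\delta^2\la t\ra^{-3/2}$.

\emph{Step 4.} Put $u=v+W-\PP((e^B-1)\tilde u)$. The last term has $H^N$ norm $\ls\|B\|_{H^N}[\tilde u]_N\ls\delta^2\la t\ra^{-5/4}$.

Altogether $\|\mathcal T\tilde U\|_{\cY^N_+}\ls\epsilon+\delta^2$, and $\mathcal T$ maps $\mathcal X_\delta$ into itself.

Next take two inputs with possibly different data, and mark differences by a dot. Let $d=\|\dot{\tilde U}\|_{\cY^{N-1}}$ and $d_0=\|\dot\cI\|_{H^{N-1}\cap L^1}$. The differences of the initial values are $O(d_0+\delta d)$ in $\|\cdot\|_{N-1,*}$. We repeat the four steps with $j=N-1\ge2$.
\begin{itemize}
\item The sources $\dot{\tilde u}\cdot\nabla B$ and $\dot g$ for $\dot B$ are $O(\delta d\la t\ra^{-5/4})$ in $H^{N-1}$. So $\|\dot B\|_{H^{N-1}}\ls d_0+\delta d$.
\item The sources for $\dot U^\parallel$ come from $\dot{\tilde u}\cdot\nabla U^\parallel$, $\dot T\nabla P$ and $\dot f$. They are $O(\delta(d_0+d)\la t\ra^{-5/4})$ in $\|\cdot\|_{N-1,*}$.
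\item The sources for $\dot W$ come from $\dot{\tilde u}\cdot\nabla W$ and the difference of the right sides of \eqref{W}. They are $O(\delta(d_0+d)\la t\ra^{-5/2})$ in $H^{N-1}$.
\item The difference of the last terms in Step 4 is $O(\delta(d_0+d)\la t\ra^{-5/4})$ in $H^{N-1}$.
\end{itemize}
Therefore
\begin{equation}\label{con}
\|\dot U\|_{\cY_+^{N-1}}+\sup_t\|\dot B\|_{H^{N-1}}\ls d_0+\delta d .
\end{equation}
In particular, $\mathcal T$ is a contraction.

At the fixed point, $\QQ u=v$ and $\PP(e^Bu)=W$. Let $E=D_tu+T\nabla P$. Step 2 says that $\QQ E=0$. Steps 1 and 3 say that $\PP(e^BE)=0$. Hence $\int e^B|E|^2dx=0$, so \eqref{U} holds. The solution belongs to $\cI$, and the local theory makes it continuous in $H^N$.

The fixed point lies in $\mathcal X_{C\epsilon}$, which gives the first bound in (i). The second follows from $\PP m(0)=W(0)+\PP((\rho_0-e^{B(0)})u_0)$, because $\rho e^{-B}-1=O(|U|)$. Part (ii) follows from \eqref{con}.

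For uniqueness, let $\delta_0$ be a small multiple of $\delta$. A solution with $\|U\|_{\cY^N}\le\delta_0$ lies in $\mathcal X_\delta$. By \eqref{Z}, $W=\PP Z$ solves \eqref{W}. Since $\partial_tW\in L^1L^2$ and $\nabla W\to0$, we have $W\to0$ in $L^2$. So $U$ is the fixed point.

Finally, an irrotational solution solves \eqref{ac} with $\tilde U=U$ and $f_2=0$. As long as its $\cY^N$ norm is at most $\delta_0$, Steps 1 and 2 bound that norm by $C(\epsilon+\delta_0^2)<\delta_0$. Continuation proves (iii). \qed

\section{Pointwise Space-Time Estimates: Proof of Theorem~\ref{T2}}
Let $X=|U|_4$, which is comparable to $|V|_4$, and let $\Omega=|\curl Z|_3$. By Theorem~\ref{T1},
\begin{equation}\label{known}
X\ls\epsilon\la t\ra^{-5/4},\qquad \|U\|_{L^2}\ls\epsilon\la t\ra^{-3/4},\qquad \|B\|_{H^4\cap L^1}\ls\epsilon .
\end{equation}
The $L^1$ bound comes from integrating $D_tB=O(\theta^2)$ along particle paths. Put
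\[
\cM f(x,t)=\sup_{y,\ 0\le\tau\le t}\la|z|+\ell\ra^{-L}f(y,\tau).
\]
When $(x,t)$ moves a distance $d$, the weights $\Phi$, $\Phi^2$ and $\Xi$ change by at most a factor $C\la d\ra^{L}$. So $\cM\Phi\ls\Phi$, and likewise for the other two.

\subsection{Local Energy Estimates and the Representation Formula}
We use the weight $\varpi(y)=(1+\delta_1^2|y-x|^2/L^2)^{-L}$, which is admissible in Lemma~\ref{LE}. By \eqref{Z},
\[
D_t\curl Z=-\sum_n\nabla u_n\times\partial_nZ-\nabla h\times\nabla P-\curl(gZ).
\]
The right side has $|\cdot|_3$ norm $\ls X^2$. Since $\int[u]_4dt\ls\epsilon$ and $\curl Z\to0$ in $H^3$, the backward transport estimate in $H^3_\varpi$ gives
\begin{equation}\label{Om}
\Omega(x,t)\ls\int_t^\infty\sup_y\la x-y\ra^{-L}X(y,\tau)^2d\tau .
\end{equation}

Now apply Lemma~\ref{LE} to \eqref{U} with $j=4$. We have $\curl u=e^{-B}\curl Z-\nabla B\times u$. The term $\nabla B\times u$ in $H^3_\varpi$, and $n_1,n_3$ in $H^4_\varpi$, are bounded by $C\epsilon\|U\|_{H^4_\varpi}$. They are absorbed by Gronwall's inequality, at the cost of $\|U\|_{L^2_\varpi}$. At $t=0$ we have $\dv m=\dv m^\flat$ and $m=\rho e^{-B}Z$, so the div--curl estimate \eqref{dc} gives
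\[
\|U(0)\|_{H^4_\varpi}\ls\|\cI\|_{H^4_\varpi}+\|V(0)\|_{L^2_\varpi}+\|\curl Z(0)\|_{H^3_\varpi}.
\]
Consequently
\begin{equation}\label{damp}
X\ls\epsilon\la t\ra^{-L}\la x\ra^{-11/4}+\cM(|V|_1+\Omega).
\end{equation}

Since $m\to0$ in $L^2$, equation \eqref{V} gives $\PP m(t)=-\int_t^\infty\PP\dv F_2\,d\tau$. The rest of $V$ is given by Duhamel's formula for $\cG$, with initial value $V^\flat$. By Lemma~\ref{LG}(b), for $|\beta|=i\le1$,
\begin{equation}\label{rep}
\partial^\beta V=K^{(1+i)}(t)*V^\flat+\int_0^tK^{(2+i)}(\ell)*F(\tau)\,d\tau+V_{\rm loc}+V_R,
\end{equation}
with $K^{(j)}\in\cK_j$. The term $V_{\rm loc}$ collects the contributions of $\mathcal H$. By \eqref{H}, Sobolev's inequality and Agmon's inequality $|f|\ls|f|_1^{5/6}|f|_4^{1/6}$,
\begin{equation}\label{loc}
|V_{\rm loc}|\ls\cM|F|_4+\epsilon\la t\ra^{-L}\begin{cases}\la x\ra^{-37/8},&i=0,\\ \la x\ra^{-11/4},&i=1.\end{cases}
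\end{equation}
The term $V_R$ collects the contributions of $\iota\,\partial^\beta\mathsf R$ and of $\PP m$. It occurs only in the momentum component. Lemma~\ref{LG}(b) at $t=0$ describes $\QQ$, and shows that $|\partial^\beta\PP\dv F_2|\ls\la\cdot\ra^{-4}*|F_2|_4$. Hence
\begin{equation}\label{VR}
|V_R|\ls\epsilon\Sigma^{-3}+\cR\bigl[|F_2|_4\bigr],\qquad |F_2|_4\ls X^2 .
\end{equation}
For $V_1-V_3$, formula \eqref{rep} holds with both kernel indices raised by one and with $V_R=0$. Finally, by Lemma~\ref{LJ},
\begin{equation}\label{ini}
|K^{(1+i)}(t)*V^\flat|\ls\epsilon\la t\ra^{-i/2}\Psi\qquad(i\ge0).
\end{equation}

\subsection{A First Pointwise Bound}
For $\mu>0$, the number $A_\mu=\sup_{x,t}X/(\Phi+\mu)$ is finite. From \eqref{known},
\[
|F|\ls(|U|+|B|)X,\qquad |F|_4\ls\epsilon X,\qquad X^2\ls\epsilon\la t\ra^{-5/4}X .
\]
Insert these bounds into \eqref{rep}--\eqref{ini} and \eqref{Om}. Lemmas~\ref{LH} and \ref{LR} and estimate \eqref{w2} give
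\[
|V|+|\nabla V|+\Omega\ls\epsilon\Phi+\epsilon A_\mu(\Phi+\mu).
\]
Then \eqref{damp} yields $A_\mu\ls\epsilon+\epsilon A_\mu$, uniformly in $\mu$. Letting $\mu\to0$ gives the first of the bounds
\begin{equation}\label{first}
X\ls\epsilon\Phi,\qquad |B|_4\ls\epsilon\la x\ra^{-11/4},\qquad |B|\ls\epsilon\la x\ra^{-7/2}.
\end{equation}
In particular $|u_0|\ls\epsilon\la x\ra^{-11/4}$, and hence $|B(0)|\ls\epsilon\la x\ra^{-5}$. The second bound in \eqref{first} is the transport estimate for $B$ in $H^4_\varpi$. The third follows by integrating along particle paths, which move a distance $O(\epsilon)$. Both use \eqref{w2}.

\subsection{Nonlinear Wave Propagations}
Define the finite quantities
\[
A(t)=\sup\bigl\{\la\tau\ra^{9/2}X(y,\tau):\tau\le t,\ |y|\le\tau/2\bigr\},\qquad \epsilon_1=\epsilon(\epsilon+A(t)).
\]
We treat $|y|\ge\tau/2$ and $|y|\le\tau/2$ separately. By \eqref{F} and \eqref{first}, for $\tau\le t$ we get $|F|_4\ls\epsilon_1\Xi'$ and $F=\mathsf q(V)+F^{\rm a}+F^{\rm b}$, where
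\begin{equation}\label{split}
\begin{gathered}
|\mathsf q(V)|\ls\epsilon^2\Phi'^2,\qquad |F^{\rm a}|\ls\epsilon^2\Sigma'^{-7/2}\Phi',\\
|F^{\rm b}|\ls\epsilon_1\la y\ra^{-7/2}\Sigma'^{-9/2}\,\mathbf 1_{|y|\le\tau/2}.
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{claim}
\Bigl|\int_0^tK(\ell)*F\,d\tau\Bigr|\ls\epsilon_1\Psi_i\qquad\text{for }K\in\cK_{2+i},\ i=0,1,2 .
\end{equation}

\textbf{Near times.} Since $\|\Gamma_2(\ell)\|_{L^1}\ls1$, the terms $\mathsf q(V)$ and $F^{\rm a}$ contribute $O(\epsilon^2\Lambda\Phi^2)$. Since $\|\Gamma_2(\ell)\|_{L^\infty}\ls\la\ell\ra^{-5/2}$, the term $F^{\rm b}$ contributes $O(\epsilon_1\Sigma^{-9/2})$. Both are $O(\epsilon_1\Xi)$. So we may insert the factor $\omega(\ell/\ell_0)$ in \eqref{claim}, and only early and middle times remain.

\textbf{Error terms.} By Lemma~\ref{LJ}, a source bounded by an element of $\cN_{7/2}$ contributes $O(\Psi_i)$ at these times. By \eqref{Nex} and \eqref{split}, this covers $F^{\rm a}$ and $F^{\rm b}$. It also covers $\Sigma^{-11/2}$ and $\Sigma^{-3}\Phi$. It remains to treat $\mathsf q(V)$.

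\textbf{The case $r\ge t-\la t\ra^{1/2}$.} We have $|\mathsf q(V)|\ls\epsilon^2(\cC'^2+\Sigma'^{-11/2})$, and only $\cC'^2$ needs attention. The triangle inequality gives $\Lambda(z,\ell)+\Lambda'\gs\Lambda$. We can therefore extract $(\la t\ra^{1/2}/\Lambda)^M$ either from the kernel or from one factor $\cC'$. This leaves the source $\la\tau\ra^{-2}\cC'\in\cN_{5/2}$. By Lemma~\ref{LJ}, the contribution is
\[
\ls\epsilon^2\bigl(\la t\ra^{1/2}/\Lambda\bigr)^M\bigl(\la t\ra^{-(5+i)/2}+\Sigma^{-7/2}\log(2+\Sigma)\bigr)\ls\epsilon^2\Psi_i .
\]

\textbf{The case $r\le t-\la t\ra^{1/2}$.} We replace $V$ by the wave emitted at much earlier times, which is regular under scaling. Let $\vartheta$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $1\le\tau\le t$, use the kernels of \eqref{rep} to define
\begin{multline*}
V^\circ(y,\tau)=\int\vartheta\Bigl(\frac{|y_1|}\tau\Bigr)K^{(1)}(y-y_1,\tau)V^\flat(y_1)\,dy_1\\
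+\iint\vartheta\Bigl(\frac{|y_1|+\tau_1}\tau\Bigr)K^{(2)}(y-y_1,\tau-\tau_1)F(y_1,\tau_1)\,dy_1d\tau_1 .
\end{multline*}
Let $\Sigma_1=\Sigma(y_1,\tau_1)$. By \eqref{first} and \eqref{w2},
\begin{equation}\label{mass}
\iint_{\Sigma_1\ge R}|F|\ls\epsilon^2R^{-1/2},\qquad \int_{\la y_1\ra\ge R}|V^\flat|\ls\epsilon R^{-2}.
\end{equation}

We first show that
\begin{equation}\label{rem}
|V-V^\circ|\ls(\epsilon+\epsilon_1)\tau^{-3}.
\end{equation}
To see this, apply \eqref{rep} at $(y,\tau)$. By \eqref{mass}, the omitted data contribute $O(\epsilon\tau^{-2}\tau^{-2})$, and the omitted early sources contribute $O(\epsilon^2\tau^{-5/2}\tau^{-1/2})$. Middle times contribute $O(\epsilon_1\tau^{-7/2}\log(2+\tau))$, by \eqref{middle} with $a=5/2$. Near times, $V_{\rm loc}$ and $V_R$ contribute $O((\epsilon+\epsilon_1)\tau^{-3})$, by \eqref{w1}, \eqref{loc}, \eqref{VR} and Lemma~\ref{LR}.

Next, $S=\tau\partial_\tau+y\cdot\nabla_y$ turns $K(y-y_1,\tau-\tau_1)$ into
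\[
(SK+y_1\cdot\nabla K+\tau_1\partial_tK)(y-y_1,\tau-\tau_1).
\]
By \eqref{Kp}, each application of $S$ therefore costs a factor $1+\Sigma_1/\sqrt\tau$. Points with $\Sigma_1\le\sqrt\tau$ contribute $O(\epsilon\cC')$ to $S^aV^\circ$. By \eqref{mass}, the other points contribute
\[
\ls\epsilon\sum_{\sqrt\tau\ls R\ls\tau,\ R\ \rm dyadic}(R/\sqrt\tau)^a\bigl(\tau^{-2}R^{-2}+\tau^{-5/2}R^{-1/2}\bigr).
\]
Hence
\begin{equation}\label{SV}
|V^\circ|\ls\epsilon(\cC'+\tau^{-11/4}),\quad |SV^\circ|\ls\epsilon(\cC'+\tau^{-5/2}),\quad |S^2V^\circ|\ls\epsilon\tau^{-2}.
\end{equation}

Put $F^\circ=\omega(\tau/2)\phi(|y|/\tau)\,\mathsf q(V^\circ)$, where $\phi\in C_c^\infty((\frac12,2))$ equals $1$ near $1$. Where the cutoff differs from $1$, we have $\Phi'\ls\Sigma'^{-11/4}$. So \eqref{rem} and \eqref{SV} give
\begin{gather*}
|\mathsf q(V)-F^\circ|\ls\epsilon_1\bigl(\Sigma'^{-3}\Phi'+\Sigma'^{-11/2}\bigr),\\
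\sum_{a\le2}|S^aF^\circ|\ls\epsilon^2\bigl(\la\tau\ra^{-2}\cC'+\Sigma'^{-19/4}\bigr).
\end{gather*}
The first expression is an error term. The majorant of the second lies in $\cN_{5/2}$, so Lemma~\ref{LS} applies. This proves \eqref{claim}.

\textbf{The nonlocal terms.} There are three regions.

If $|r-t|\le3\la t\ra^{1/2}$, then \eqref{VR} and Lemma~\ref{LR} give $|V_R|\ls\epsilon\Sigma^{-3}\ls\epsilon\Xi$. In this region $|m(0)|\ls\epsilon\cC$.

If $r\le t-3\la t\ra^{1/2}$, then $\mathcal D$ contains the support of $\iota(z,\ell)$ and all times $\tau\ge t$. So \eqref{RD} gives $|V_R|\ls\epsilon\Xi$.

If $r\ge t+3\la t\ra^{1/2}$, we estimate $m(t)-m(0)$ instead, using
\[
\QQ m(0)=\QQ m^\flat,\qquad \PP(m(t)-m(0))=\int_0^t(I-\QQ)\dv F_2\,d\tau .
\]
Describe $\QQ$ by Lemma~\ref{LG}(b) at $t=0$. The effect is to replace $\iota(z,\ell)$ by $\iota(z,\ell)-\iota(z,0)$, which is supported in $\mathcal D$, and to add local terms. The local terms are
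\[
\ls\epsilon\la x\ra^{-37/8}+\epsilon^2\int_0^t\Phi(x,\tau)^2d\tau\ls\epsilon\Xi ,
\]
because $\Phi^2\ls\Sigma^{-2}\Lambda^{-4}+\Sigma^{-11/2}$. The nonlocal terms are again $O(\epsilon\Xi)$ by \eqref{RD}.

\subsection{Closure of the Estimates}
Combine these bounds with \eqref{rep}, \eqref{loc}, \eqref{ini} and \eqref{claim}. For all $(x,t)$,
\begin{equation}\label{fin}
|V_1|+|V_3|+|m-H(r-t)m(0)|\ls(\epsilon+\epsilon_1)\Psi,\qquad |V_1-V_3|\ls(\epsilon+\epsilon_1)\Psi_1 .
\end{equation}
For $r\le t$ we also have $|\nabla V|\ls(\epsilon+\epsilon_1)\Psi_1$ and $|\nabla(V_1-V_3)|\ls(\epsilon+\epsilon_1)\Psi_2$.

Let $t$ be large and $r\le t/2$. At points with $|z|+\ell\le t/8$, these bounds and \eqref{Om} give $|V|_1+\Omega\ls(\epsilon+\epsilon_1)t^{-9/2}$. The other points contribute $O(\epsilon t^{-L})$ to \eqref{damp}. For bounded $t$ we use \eqref{known}. Thus $A(t)\ls\epsilon+\epsilon A(t)$. It follows that $A(t)\ls\epsilon$ and $\epsilon_1\ls\epsilon^2$.

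We return to the physical variables through
\[
p-\bar p=\bar p(V_1-F_0),\qquad \chi=\frac{\alpha_f\bar p}{2\rho}(V_1-V_3-F_0),\qquad u=\frac m\rho .
\]
By \eqref{first}, $|\rho-1|+|\nabla\rho|\ls\epsilon(\Phi+\la x\ra^{-11/4})$. So the correction terms are $O(\epsilon^2(\Phi^2+\la x\ra^{-11/4}\Psi))$, which is $O(\epsilon^2\Xi)$. This proves the bounds on $p,u,\chi$ and their gradients.

Since $\int_0^\infty\Psi_1^2dt\ls\la x\ra^{-9/2}$, integrating $D_tB=O(\chi^2)$ gives the entropy bound. We also record that every term involving $F$ carried a factor $\epsilon_1$, so that
\begin{equation}\label{lin}
\bigl|p/\bar p-1-(\cG(t)V^\flat)_1\bigr|\ls\epsilon^2\Psi .
\end{equation}
This completes the proof. \qed

\section{Sharpness and Background Perturbations: Proofs of Theorems~\ref{T3} and \ref{T4}}

\subsection{Proof of Theorem~\ref{T3}}
(i) Take $\rho_0=1$ and $V^\flat=\epsilon(f,0,f)$, with $f$ radial about some point. By uniqueness, the solution is spherically symmetric.

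Let $G_0(\xi,t)$ be the real symbol of the map $f\mapsto(\cG(t)(f,0,f))_1$, and let $\psi\ge0$ be the low-frequency cutoff of Appendix I. That appendix gives $G_0(0,t)=1$, and
\[
G_0=e^{-\nu|\xi|^2t}\cos(|\xi|t)+O(t^{-1/2})\qquad\text{for }|\xi|\le t^{-1/2},\ t\text{ large}.
\]
Hence $\int\psi G_0^2\,d\xi\gs t^{-3/2}$ for $t\ge1$. The kernel $K_0$ of $\psi G_0$ and its derivatives are $O(\Gamma_1)$.

Choose $f(y)=c_1t_0^{-3}K_0(x_0-y,t_0)$. Then $f$ and its derivatives are $O(c_1\la y\ra^{-5})$, so \eqref{H} holds for a small fixed $c_1$. At $(x_0,t_0)$ the linear term in \eqref{lin} equals
\[
c_1\epsilon t_0^{-3}(2\pi)^{-3}\int\psi G_0^2\,d\xi\gs\epsilon t_0^{-9/2}.
\]
The error is $O(\epsilon^2t_0^{-9/2})$. This proves the first statement.

For the second, fix a small radial $f\in C_c^\infty$ with $\int f\ne0$. For large $t$ the linear term has $L^2$ norm $\gs\epsilon t^{-3/4}$. We have $\|\Psi\|_{L^2}\ls t^{-3/4}$ and $\|\Psi\|_{L^1}\ls t^{1/2}$. Therefore
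\[
\|p-\bar p\|_{L^\infty}\ge\|p-\bar p\|_{L^2}^2/\|p-\bar p\|_{L^1}\gs\epsilon t^{-2}.
\]

(ii) Suppose the integral is finite. From $\partial_t\PP m=-\PP\dv(m\otimes u)$ we get
\[
|\widehat{\PP m}(\xi,t)-\widehat{\PP m}(\xi,0)|\le C|\xi|\qquad\text{for all }t.
\]
Along some sequence of times, $m\to0$ in $L^2$. Hence $|\widehat{\PP m}(\xi,0)|\le C|\xi|$. Since $\hat m(\cdot,0)$ is continuous, letting $\xi\to0$ along rays shows that $\hat m(0,0)$ is parallel to every direction. So $\int m(0)\,dx=0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{T4}}
Let $w^\beta=(p-\bar p,u)$ and $B^\beta$ refer to the normalized solutions. The perturbation $(p^\beta,u^\beta)$ is $w^\beta((x-\bar u_\beta t)/\bar c_\beta,t)$ multiplied by a matrix that depends smoothly on $(\bar\rho_\beta,\bar p_\beta)$. The perturbation $s^\beta$ is a fixed multiple of $B^\beta$ at the same point.

By Theorem~\ref{T1}(ii), replacing $(w^b,B^b)$ by $(w^a,B^a)$ costs $O(\la t\ra^{-3/4}\Delta_0)$ and $O(\Delta_0)$ respectively. Changing the matrix costs $O(\la t\ra^{-3/4}\Delta_0)$.

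Now move $(\bar c,\bar u)$ along a segment. For $w^a$ this costs
\[
C(\Delta_0+\Delta_1)\|\Sigma\nabla w^a\|_{L^2}\ls\la t\ra^{-1/4}(\Delta_0+\Delta_1).
\]
Here we used Theorem~\ref{T1} for $r\le2\la t\ra$ and \eqref{first} for $r\ge2\la t\ra$. For $B^a$ it costs $C(\Delta_0+t\Delta_1)\|\la x\ra\nabla B^a\|_{L^2\cap L^\infty}$, and this norm is bounded by \eqref{first}. \qed

\section{Appendix I: Proof of Lemma~\ref{LG}}
Let $\eta=|\xi|$. On $(\hat V_1,\ i\xi\cdot\hat m/\eta,\ \hat V_3)$, the operator $\cG$ acts as $e^{tA(\eta)}$, where
\[
A(\eta)=\begin{pmatrix}-k&-\gamma\eta&k\\ \bar p\eta&0&0\\1&-\eta&-1\end{pmatrix},\qquad \det(\lambda-A)=\lambda^3+\zeta\lambda^2+c_f^2\eta^2\lambda+\zeta\eta^2,
\]
and $c_f^2=\gamma\bar p>1$. By the Routh--Hurwitz criterion, all roots have negative real part for $\eta\ne0$. As $\eta\to\infty$, the matrix $A/\eta$ tends to one with simple eigenvalues $0,\pm ic_f$. The real parts of the roots tend to $-\zeta/c_f^2$ and $-\zeta(1-c_f^{-2})/2$. So $|e^{tA}|\ls e^{-ct}$ for $\eta\ge\eta_0>0$. Since $A$ is affine in $\eta$, Duhamel's formula gives $|\partial_\eta^ne^{tA}|\ls t^ne^{-ct}$ there.

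For small $\eta$ the roots are
\[
\lambda_0=-\zeta+O(\eta^2),\qquad \lambda_\pm=\pm i\eta-\nu\eta^2+O(\eta^3),\qquad \nu=\frac{c_f^2-1}{2\zeta}.
\]
The projections $\Pi_0,\Pi_\pm$ are analytic. Indeed, on the invariant plane of $\lambda_\pm$, the matrix $A/\eta$ is analytic and has simple eigenvalues $\pm i$ at $\eta=0$. The vectors $\mathbf e$ and $(1,0,-1)$ are right and left eigenvectors of $A(0)$ for $-\zeta$. Hence
\begin{equation}\label{van}
\Pi_\pm\mathbf e=O(\eta),\qquad (1,0,-1)\Pi_\pm=O(\eta),\qquad (1,0,-1)\Pi_\pm\mathbf e=O(\eta^2).
\end{equation}
Part (a) now follows from Plancherel's theorem.

Conjugation by $\operatorname{diag}(1,-1,1)$ changes $A(\eta)$ into $A(-\eta)$. So the entries $12,21,23,32$ of $e^{\lambda_0t}\Pi_0$ and of $\sum_\pm e^{\lambda_\pm t}\Pi_\pm$ are odd in $\eta$, and the others are even. The same symmetry exchanges $\Pi_+(0)$ and $\Pi_-(0)$. Therefore
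\[
\Pi_\pm(0)_{22}=\Pi_\pm(0)_{11}+\Pi_\pm(0)_{13}=\tfrac12,\qquad (\Pi_0)_{22}=O(\eta^2).
\]

Let $\psi\ge0$ be an even cutoff equal to $1$ near $0$, with small support. The high frequencies and the $\lambda_0$ part have smooth symbols, all of whose $\xi$-derivatives are $O(e^{-ct})$. By Plancherel's theorem and a partition of unity at unit scale, they satisfy the bound stated for $\mathcal H$. So does convolution with a \emph{negligible} kernel, meaning one that is $O(\Sigma^{-n})$ for every $n$, together with all its derivatives.

It remains to treat $E=\psi\sum_\pm e^{\lambda_\pm t}\Pi_\pm$. First consider an even scalar symbol $\eta^{j-1}\psi\sum_\pm a_\pm(\eta)e^{\lambda_\pm t}$, with $a_\pm$ analytic and $j\ge0$. Its kernel is
\[
\frac1{4\pi^2ir}\sum_\pm\int_{\mathbb R}e^{i\eta(r\pm t)}\eta^j\,\bigl[\psi a_\pm e^{(\lambda_\pm\mp i\eta)t}\bigr]d\eta .
\]
For $t\ge1$, the bracket and its $t\partial_t$ derivatives are bounded in the Schwartz class as functions of $\eta\sqrt t$. For $r\ge2t/3$, the $+$ term is therefore negligible. The $-$ term is $r^{-1}\partial_\sigma^j\kappa(r-t,t)$, with $\kappa$ obeying the bounds of $\mathcal W$; it is negligible for $r\ge3t/2$. For $r\le2t/3$, write the inverse transform in polar coordinates. The phases $\eta(x\cdot\hat\xi\pm t)$ are then nonstationary, and the kernel is negligible. For $t\le2$ the kernel is a Schwartz function. After cutting off in $t$ and $x/t$, the kernel lies in $\cK_j$ up to a negligible term.

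This applies with $j=1$ to the scalar blocks of $\cG$. The blocks that couple a scalar with $m$ are gradients of kernels with $j=0$. Both kinds therefore lie in $\cK_1$, and \eqref{van} gives the extra orders.

The momentum block has symbol $E_{22}\,\xi\xi^t/\eta^2$. Its kernel is $-\nabla\nabla^t(\Theta/4\pi r)$, where
\[
\Theta=\frac2\pi\int_0^\infty\frac{\sin\eta r}\eta E_{22}\,d\eta,\qquad \Theta(0,t)=0,\qquad \Theta(\infty,t)=1 .
\]
For $t\le2$, this kernel differs from $\iota\mathsf R$ by a Schwartz function. For $t\ge1$ we argue as before. The function $\Theta/r$ is negligible for $r\le2t/3$. Elsewhere $\partial_r\Theta=\kappa(r-t,t)$ up to a negligible term, with $\int\kappa\,d\sigma=1$. Thus $\Theta-\iota=t^{1/2}\kappa_1(r-t,t)$ up to a negligible term, and $\kappa_1$ obeys the bounds of $\mathcal W$.

Now expand $\partial^\beta\nabla\nabla^t(\Theta/r)$ by Leibniz's rule. Up to negligible kernels, every term in which $\Theta$ is differentiated lies in $\cK_{1+|\beta|}$, and so does $(\Theta-\iota)\partial^\beta\mathsf R$. What remains is $\iota\,\partial^\beta\mathsf R$. \qed

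\section{Appendix II: Proof of Lemma~\ref{LE}}
We use compensating functions as in \cite{SK}. The computations are justified by mollification. All norms and inner products carry the weight $\varpi$.

Put $n=\|\nabla U\|_{H^{j-1}_\varpi}$. Let $\mathrm{Err}$ denote any quantity that is $O(\delta_1n^2+n\|\nabla f\|_{H^{j-1}_\varpi})$. Commutators are estimated on unit balls, using $H^{N-1}\cdot H^{j-1}\subset H^{j-1}$. They are of type $\mathrm{Err}$, and so are all terms in which a derivative falls on $T$ or $\varpi$.

Consider the positive definite form
\[
e(U)=\frac{P^2}\gamma+\frac{|u|^2}T+\frac{k(P-\gamma Y)^2}{\gamma(\gamma-1)(\gamma+k)} .
\]
We have $\tilde D_t(P-\gamma Y)=-(\gamma+k)\theta+f_1-\gamma f_3$ and $(\gamma-1)P+(P-\gamma Y)=\gamma\theta$. Hence, for $1\le|\beta|\le j$,
\[
\frac12\frac d{dt}\int\varpi^2e(\partial^\beta U)\,dx+\frac k{\gamma-1}\|\partial^\beta\theta\|^2=\mathrm{Err}.
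\]
For $1\le|\beta|\le j-1$, put $I_1=(\partial^\beta\theta,\partial^\beta\dv u)$ and $I_2=(\partial^\beta u,\nabla\partial^\beta P)$. The equations and one integration by parts give
\begin{align*}
\tfrac d{dt}I_1&=-(\gamma-1)\|\partial^\beta\dv u\|^2-\zeta I_1+\bar p(\nabla\partial^\beta\theta,\nabla\partial^\beta P)+\mathrm{Err},\\
\tfrac d{dt}I_2&=-\bar p\|\nabla\partial^\beta P\|^2+\gamma\|\partial^\beta\dv u\|^2+kI_1+\mathrm{Err}.
\end{align*}
Choose first $c_2$ and then $c_1$ small, and set
\[
E=\sum_\beta\int\varpi^2e(\partial^\beta U)\,dx+c_1\sum_\beta(I_1+c_2I_2).
\]
Then $E\approx n^2$, and
\[
\tfrac d{dt}E+c\bigl(\|\nabla\theta\|_{H^{j-1}_\varpi}^2+\|\nabla\dv u\|_{H^{j-2}_\varpi}^2+\|\nabla^2P\|_{H^{j-2}_\varpi}^2\bigr)\le\mathrm{Err}.
\]
The identity $\|\nabla w\|_{L^2}^2=\|\dv w\|_{L^2}^2+\|\curl w\|_{L^2}^2$, applied to $\varpi w$, gives
\begin{equation}\label{dc}
\|\nabla w\|_{L^2_\varpi}\ls\|\dv w\|_{L^2_\varpi}+\|\curl w\|_{L^2_\varpi}+\delta_1\|w\|_{L^2_\varpi}.
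\end{equation}
So $n^2$ is bounded by a multiple of the dissipation plus $\|\nabla U\|_{L^2_\varpi}^2+\|\curl u\|_{H^{j-1}_\varpi}^2$. Taking $\delta_1$ small and integrating in time proves the lemma. \qed

\section{Appendix III: Proofs of the Computational Lemmas}

\subsection{Proof of Lemma~\ref{LJ}}
For radial functions,
\[
\int\Gamma_j(z,\ell)f(|y|,\tau)\,dy=\frac{2\pi}r\int_0^\infty\lambda\Gamma_j(\lambda,\ell)\int_{|r-\lambda|}^{r+\lambda}\varrho f(\varrho,\tau)\,d\varrho\,d\lambda .
\]
Put $\varsigma=\lambda-\ell$. At times with $\la\ell\ra\approx d$,
\[
\lambda\Gamma_j\ls d^{-j/2}\phi_d(\varsigma),\qquad \phi_d(\varsigma)=d^{-1/2}(1+|\varsigma|/\sqrt d)^{-M'} .
\]
For fixed $\varsigma$, let $t_1=t+\varsigma\ge\lambda$. The variable $\sigma=\varrho+\tau$ lies in $[t_1+r-2\min\{r,\lambda\},\ t_1+r]$. Integrate first along the lines $\sigma=\text{const}$. These times then contribute
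\begin{equation}\label{J}
\ls d^{-j/2}\int\phi_d(\varsigma)\,\frac1r\int_{I_\varsigma}\la\sigma\ra^{-a}d\sigma\,d\varsigma,
\end{equation}
where $I_\varsigma$ is the range of $\sigma$.

For early times, $d=\la t\ra$ and $I_\varsigma\subset[|t_1-r|,t_1+r]$. Distinguishing $r\le2t_1$ from $r\ge2t_1$, we find
\[
\frac1r\int_{I_\varsigma}\la\sigma\ra^{-a}d\sigma\ls\frac{\la t_1\ra}{\la t_1+r\ra^2}\la t_1-r\ra^{1-a}\ls\frac{\la t\ra}{\Sigma^2}\Bigl(1+\frac{|\varsigma|}{\sqrt d}\Bigr)^4\la t_1-r\ra^{1-a}.
\]
Since $a>2$,
\[
\int\phi_d(\varsigma)\la t+\varsigma-r\ra^{1-a}d\varsigma\ls\la t\ra^{-1/2}(\la t\ra^{1/2}/\Lambda)^M+\Lambda^{1-a}.
\]
This proves \eqref{early}. The same computation at the single time $\tau=0$, where $\varrho\la\varrho\ra^{-5}\le\la\sigma\ra^{-4}$, proves the last assertion of the lemma.

Middle times occur only if $\Sigma\approx t$. For them $\sigma\ge3t/4$ and $|I_\varsigma|\ls\min\{r,d+|\varsigma|\}$. If $r\le t/2$, then $d\approx t$. In all cases \eqref{J} is $O(d^{1-j/2}t^{-1-a})$. Summing over dyadic $d$ with $\Lambda\ls d\ls t$ gives \eqref{middle}. \qed

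\subsection{Proof of Lemma~\ref{LH}}
We have $\|\Gamma_2(\ell)\|_{L^2}\ls\la\ell\ra^{-5/4}$ and $\|\Gamma_2(\ell)\|_{L^\infty}\ls\la\ell\ra^{-5/2}$. So $\iint\Gamma_2w\ls1$ by H\"older's inequality. This settles the term $\mu$, and also the near times.

At middle times, $\Phi'\ls t^{-2}$ and $\Sigma\approx t$. They contribute
\[
\ls t^{-2}\int_{\Lambda/16}^{t}\bigl(\ell^{-5/4}t^{-3/4}+\ell^{-5/2}\bigr)d\ell\ls t^{-11/4}.
\]

For early times, \eqref{w2} gives
\[
\iint_{\Sigma'\ge R}w\Phi'\ls\int_0^\infty\bigl(\la\tau\ra^{-3/4}(R+\tau)^{-3/4}+(R+\tau)^{-2}\bigr)d\tau\ls R^{-1/2}.
\]
Where $|y|+\tau\le\Lambda/4$, we have $\Gamma_2(z,\ell)\ls\la t\ra^{-1/2}\cC$, so these points contribute $O(\cC)$. If $r\le20\la t\ra$, the other points contribute $O(\la t\ra^{-5/2}\Lambda^{-1/2})=O(\Sigma^{-11/4})$. If $r\ge20\la t\ra$, they satisfy $|y|\gs r$ and $|y|\ge2\tau$. Then $\Phi'\ls\Sigma^{-11/4}$, and we use $\iint\Gamma_2w\ls1$ again. \qed

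\subsection{Proof of Lemma~\ref{LR}}
If $\Sigma'\le\Sigma/4$, then $1+|z|+\ell_+\gs\Sigma$. Hence
\[
\cR[f]\ls\sup_y\int_{\Sigma'\ge\Sigma/4}f\,d\tau+\Sigma^{-4}\iint_{\Sigma'\le\Sigma/4}f .
\]
Together with \eqref{w2}, this gives the bounds for $\la\tau\ra^{-5/4}\Phi$ and $\Phi^2$. The bound for $\la\tau\ra^{-5/4}\mu$ is immediate.

On $\mathcal D$, the triangle inequality gives
\[
\Sigma'\gs\Lambda,\qquad |z|+\Sigma'\gs\Sigma,\qquad |z|+\Lambda'\gs\Lambda .
\]
Let $c$ be small, and split the first integral in \eqref{RD} into three parts.
\begin{itemize}
\item The part $|z|\ge c\Sigma$ is $O(\Sigma^{-4}\Lambda^{-1/2})$ by \eqref{w2}.
\item If $c\Lambda\le|z|\le c\Sigma$, then $\Sigma'\gs\Sigma$, and this part is $O(\Lambda^{-1}\Sigma^{-7/2})$.
\item In the remaining part, $\Sigma'\gs\Sigma$ and $\Lambda'\gs\Lambda$. Since $\Phi^2\ls\Sigma^{-2}\Lambda^{-4}+\Sigma^{-11/2}$, it is $O(\Sigma^{-2}\Lambda^{-3}+\Sigma^{-9/2})$.
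\end{itemize}
Splitting the second integral at $|z|=c\Sigma$ shows that it is $O(\Sigma^{-3}\Lambda^{-2}+\Sigma^{-5}\log(2+\Sigma))$. Each of these bounds is $O(\Xi)$. \qed

\subsection{Proof of Lemma~\ref{LS}}
Here $\Lambda\le2(t-r)$ and $\ell_0=\Lambda/8$. Let $S$ act on $(y,\tau)$. Put
\[
\hat z=z/|z|,\qquad \sigma=|z|-\ell,\qquad E=t-x\cdot\hat z\ge t-r\ge\Lambda/2 .
\]
Since $Sz=z-x$ and $S\ell=-\tau$, we have
\[
S\sigma=\sigma+E,\qquad SE=\frac{r^2-(x\cdot\hat z)^2}{|z|},\qquad 0\le SE\le\frac{2tE}{|z|}.
\]
On the support of the integrand, $|z|\approx\ell\gs\Lambda$ and $|y|\le2t$. Differentiating once more gives $|S^aE^{-1}|\ls(t/\ell)^a\Lambda^{-1}$ for $a\le2$. In the same way, each application of $S$ to $\ell^{-1-n}b(z/\ell)\omega(\ell/\ell_0)$ costs a factor $t/\ell$.

For a function $\kappa(\sigma,\ell)$, the chain rule gives
\[
\partial_\sigma\kappa=\frac1E\Bigl\{S[\kappa(\sigma,\ell)]-\sigma\partial_\sigma\kappa+\frac\tau\ell\,\ell\partial_\ell\kappa\Bigr\}.
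\]
The operators $\sigma\partial_\sigma$ and $\ell\partial_\ell$ preserve $\partial_\sigma^l\mathcal W$, and the transpose of $S$ is $-S-4$. So one integration by parts lowers $l$ by one in a term \eqref{K}. It costs a factor $t/(\ell\Lambda)$ and at most one $S$-derivative of $F^\circ$. There are no boundary terms.

Integrate by parts $\min\{l,2\}$ times. If $l<2$, then $n\ge2+i-l$, and the missing factors are supplied by $1/\ell\ls t/(\ell\Lambda)$. In every case the resulting kernel is bounded by
\[
C\bigl(t/(\ell\Lambda)\bigr)^2\,\Gamma_i\ls(t/\Lambda)^2\,\Gamma_{4+i}.
\]
Lemma~\ref{LJ}, with $a=5/2$ and $j=4+i$, now bounds the integral by a multiple of
\[
\frac{t^2}{\Lambda^2}\Bigl\{t^{-1-i/2}\bigl(t^{-1/2}\cC+t^{-2}\Lambda^{-3/2}\bigr)+t^{-7/2}\Lambda^{-1}\Bigr\}\ls\Psi_i .
\]
This proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{DY} S. Deng and X. Yang, Pointwise structures and background perturbation analyses for thermal non-equilibrium irrotational flows in three space dimensions, arXiv:2610.11676.
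\bibitem{DS} S. Yu. Dobrokhotov and A. I. Shafarevich, Some integral identities and remarks on the decay at infinity of the solutions to the Navier--Stokes equations in the entire space, Russian J. Math. Phys. 2 (1994), 133--135.
\bibitem{HL} Y. Huang and T. Luo, Global solution of 3D irrotational flow for gas dynamics in thermal nonequilibrium, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 225--238.
\bibitem{J} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979), 235--268.
\bibitem{K} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. 38 (1985), 321--332.
\bibitem{LW} T.-P. Liu and W. Wang, The pointwise estimates of diffusion wave for the Navier--Stokes systems in odd multi-dimensions, Comm. Math. Phys. 196 (1998), 145--173.
\bibitem{Ma} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
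\bibitem{MS} G. M\'etivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, Arch. Ration. Mech. Anal. 158 (2001), 61--90.
\bibitem{QW} P. Qu and Y. Wang, Global classical solutions to partially dissipative hyperbolic systems violating the Kawashima condition, arXiv:1508.02867.
\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985), 249--275.
\bibitem{Z1} Y. Zeng, Gas dynamics in thermal nonequilibrium and general hyperbolic systems with relaxation, Arch. Ration. Mech. Anal. 150 (1999), 225--279.
\bibitem{Z2} Y. Zeng, Thermal non-equilibrium flows in three space dimensions, Arch. Ration. Mech. Anal. 219 (2016), 27--87.
\end{thebibliography}
\end{document}
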